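\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\F{\mathbb{F}}
\newcommand\kk{\Bbbk}
\newcommand\fh{\mathfrak{h}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\pj{\mathrm{proj}}
\newcommand{\grm}{\textup{-grmod}}
\newcommand{\grp}{\textup{-grpmod}}
\newcommand\pR[1]{\prescript{R}{}{#1}}
\newcommand\pL[1]{\prescript{L}{}{#1}}
\newcommand\sh[1]{\langle #1 \rangle}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\grdim}{grdim}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
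\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{eg}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Fock space categorification without conjugate adjointness]{Towers of graded superalgebras categorify Fock space without conjugate adjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Rosso and Savage proved that a strong compatible tower of graded superalgebras categorifies the Fock space representation of its twisted Heisenberg double. We give a simpler proof, which does not use their conjugate shifted adjointness axiom. Once the restriction functors are written as tensor products, the commutation relation follows from the Mackey isomorphism and a dimension count. For towers with simple supermodules of type $\mathsf{Q}$, we also show that the original statement must in general be read up to parity.
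\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

\section{Introduction}

Induction and restriction along a tower of algebras often turn its Grothendieck groups into a dual pair of Hopf algebras (see~\cite{Gei77} for the symmetric groups and~\cite{BL09} for an axiomatic treatment). The multiplication operators and their adjoints then generate the Heisenberg double, acting on its Fock space. To categorify this action is to lift the operators to functors and their relations to isomorphisms. Khovanov did this for the nilCoxeter algebras~\cite{Kho01}, and Savage and Yacobi for a general class of towers~\cite[Th.~3.18]{SY15}. Rosso and Savage extended the result to towers of graded superalgebras~\cite[Th.~5.7]{RS15b}, where one obtains the twisted Heisenberg double of~\cite{RS15a}.

The purpose of this paper is to give a simpler proof of the theorem of Rosso and Savage. It consists of three isomorphisms, of which the substantial one describes a composite $\Res_P \circ \Ind_M$, for $P$ projective. The existing proof applies $\HOM(P,-)$ to the Mackey isomorphism, and must then move an induction functor out of the second argument of $\HOM$. This calls for a left adjoint to induction, which is supplied by an axiom, \emph{conjugate shifted adjointness}. That adjoint is a conjugate of restriction by algebra automorphisms, so a further result, \cite[Prop.~4.5]{RS15b}, is needed to remove the conjugation. In examples, these ingredients come from Frobenius structures and their Nakayama automorphisms~\cite[\S\S6--8]{RS15b}.

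We avoid all of this by writing $\HOM(P,-)$ as $P^* \otimes -$. Tensor products commute with induction, so the Mackey isomorphism gives the commutation relation at once, with the restriction of the right module $P^*$ in place of the dual of the restriction of $P$. These two right modules are projective, and the duality of the Grothendieck groups says that, after a shift, they contain each indecomposable equally often. So they are isomorphic, and the proof is complete. The adjointness axiom disappears from the hypotheses, and no automorphisms occur.

The comparison of left and right restrictions of a projective module goes back to Bergeron and Li. They imposed it as an axiom, condition~(4) of~\cite[\S3.1]{BL09}, in order to deduce duality of the Grothendieck groups. Our Proposition~\ref{prop:key} runs their argument backwards. The fact that projective modules are determined by their classes is standard, and is also used in~\cite[Prop.~3.7]{SY15} and~\cite[Prop.~4.5]{RS15b}. The adjointness axiom itself is studied in~\cite{PS}, and a canonical commutation isomorphism for semisimple categories is obtained from adjunctions in~\cite{GG}. What is new here is the observation that the one-sided comparison suffices for the isomorphism of functors.

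One point of~\cite{RS15b} needs correction. If the tower has a simple supermodule of type $\mathsf{Q}$, the Grothendieck groups used there forget parity, and the third isomorphism can fail to preserve it (Example~\ref{eg:parity}). In that case we prove the isomorphism up to parity in general, and exactly under the condition on which the original proof relies (Remark~\ref{rem:compare}). We do not revisit~\cite[Cor.~5.8]{RS15b}, which is deduced there from the theorem.

Sections~\ref{sec:double} and~\ref{sec:modules} contain background on Heisenberg doubles and on supermodules. In Section~\ref{sec:towers} we recall the axioms for towers and compare the two restrictions. The theorem is proved in Section~\ref{sec:cat}. Section~\ref{sec:examples}, which is not needed for the proof, treats examples.

\subsection*{Notation}

Throughout, $\F$ is a field of characteristic different from two, $\Lambda \cong \N^r$ is a monoid, and $\Z_{q,\pi} = \Z[q,q^{-1},\pi]/(\pi^2-1)$. We fix biadditive maps $\chi', \chi'', \kappa \colon \Lambda \times \Lambda \to \Z$. Results of~\cite{RS15b} are cited only for comparison and in the examples.

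\section{Twisted Heisenberg doubles and their Fock spaces} \label{sec:double}

We recall from~\cite{RS15a} the relations that are to be categorified. Let $\kk$ be a commutative ring and $c \in \kk^\times$. Let $H^+$ and $H^-$ be $\Lambda$-graded connected twisted Hopf algebras over $\kk$, with a graded pairing $H^- \times H^+ \to \kk$ that is perfect in each degree. In Sweedler notation, with $|a|$ the degree of $a$, we assume that
\begin{gather}
  \Delta(ab) = \sum c^{\chi'(|a_2|,|b_1|) + \chi''(|a_1|,|b_2|)}\, a_1 b_1 \otimes a_2 b_2, \label{eq:bialg} \\
  \langle xy, a \rangle = \langle x \otimes y, \Delta(a) \rangle, \qquad
  \langle x, ab \rangle = c^{\kappa(|a|,|b|)} \langle \Delta(x), a \otimes b \rangle, \label{eq:hopf-pairing}
\end{gather}
for $a,b \in H^+$ and $x,y \in H^-$, and that units are dual to counits. Such a pairing is called \emph{$(c,0,\kappa)$-twisted}.

Define operators on $H^+$ by $\pL{a}(b) = ab$ and $\langle y, \pR{x}^*(b) \rangle = \langle yx, b \rangle$. Then $\pR{x}^*(b) = \sum \langle x, b_2 \rangle b_1$, and \eqref{eq:bialg} and~\eqref{eq:hopf-pairing} give
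\begin{gather}
  \pL{a}\, \pL{b} = \pL{(ab)}, \qquad \pR{x}^*\, \pR{y}^* = \pR{(xy)}^*, \label{eq:rel-easy} \\
  \pR{x}^*(ab) = \sum c^{\kappa(|x_1|,|x_2|) + \chi'(|x_1|,|b|-|x_2|) + \chi''(|a|-|x_1|,|x_2|)}\, \pR{x_1}^*(a)\, \pR{x_2}^*(b). \label{eq:rel-cross}
\end{gather}
The pair $(H^+,H^-)$ is \emph{compatible} if \eqref{eq:bialg} also holds for some choice of twisting with $\chi'=0$. In that case the \emph{twisted Heisenberg double} is $H^+ \otimes H^-$, with multiplication determined by \eqref{eq:rel-easy} and~\eqref{eq:rel-cross}. It acts on $H^+$ by $a \otimes x \mapsto \pL{a}\,\pR{x}^*$. This is its \emph{lowest weight Fock space representation}, which is faithful by~\cite[Th.~4.3(d)]{RS15a}.

\section{Projective supermodules and their duals} \label{sec:modules}

\subsection{Conventions}

An \emph{$\F$-algebra} will mean a finite-dimensional unital $\N$-graded superalgebra, and a \emph{module} a finite-dimensional $\Z$-graded supermodule. Morphisms preserve degree and parity, and $\Hom$ denotes the space of morphisms. The categories of left modules and projective left modules over $B$ are denoted $B\grm$ and $B\grp$. We write $\bar v$ for the parity of $v$, and put $\grdim V = \sum_{n,\sigma} q^n \pi^\sigma \dim V_{n,\sigma} \in \Z_{q,\pi}$.

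Tensor products of algebras, and outer tensor products $\boxtimes$ of modules, obey the Koszul sign rule. So do the shifts $V\{n,\sigma\} = \F\{n,\sigma\} \otimes V$, where $\F\{n,\sigma\}$ is a line in degree $(n,\sigma)$. We put $\Pi V = V\{0,1\}$. Two modules, or two functors, are \emph{isomorphic up to parity} if they are isomorphic to $F_0 \oplus F_1$ and $F_0 \oplus \Pi F_1$, respectively, for some $F_0, F_1$.

Homomorphisms $\varphi \colon B \to B'$ of $\F$-algebras need not be unital. Induction is the functor $\Ind_B^{B'} = B'\varphi(1) \otimes_B -$, and its right adjoint is the restriction $N \mapsto \varphi(1)N$. The restriction of a right module $R$ is $R|_B = R\varphi(1)$.

\subsection{Tensor products and duals}

Let $P \in B\grp$ and $Y \in (C \otimes B)\grm$, and let $R$ be a right $B$-module. The space $\HOM_B(P,Y)$ is spanned by the homogeneous linear maps $f$ with $f(bp) = (-1)^{\bar f \bar b} b f(p)$. Both $\HOM_B(P,Y)$ and $R \otimes_B Y$ are $C$-modules, via $(af)(p) = af(p)$ and $a(r \otimes y) = (-1)^{\bar a \bar r} r \otimes ay$. Up to natural isomorphism, shifts commute with induction, restriction, tensor products and $\HOM_B(P,-)$.

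The \emph{dual} $P^* = \HOM_B(P,B)$ is a projective right $B$-module, via $(fb)(p) = (-1)^{\bar b \bar p} f(p)b$. We use two standard isomorphisms, both natural in $Y$. The first is the isomorphism of $C$-modules
\begin{equation} \label{eq:dual}
  P^* \otimes_B Y \cong \HOM_B(P,Y), \qquad f \otimes y \mapsto \big( p \mapsto (-1)^{\bar p \bar y} f(p) y \big).
\end{equation}
This map is bijective when $P$ is a shift of $B$, and hence for all $P$ by additivity. The second is associativity of the tensor product. Given homomorphisms $C \to C'$ and $B \to B'$, and a right $B'$-module $R$, it is the isomorphism of $C'$-modules
\begin{equation} \label{eq:assoc}
  \begin{split}
    R \otimes_{B'} \Ind_{C \otimes B}^{C' \otimes B'} Y &\cong \Ind_C^{C'} \big( R|_B \otimes_B Y \big), \\
    r \otimes (a \otimes b) \otimes y &\mapsto (-1)^{\bar r \bar a} a \otimes (rb \otimes y).
  \end{split}
\end{equation}

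\begin{lem} \label{lem:count}
  Let $R$ and $R'$ be projective right $B$-modules. If $\grdim (R \otimes_B X) = \grdim (R' \otimes_B X)$ for all $X \in B\grm$, then $R \cong R'$. If these equalities hold after setting $\pi=1$, then $R$ and $R'$ are isomorphic up to parity.
\end{lem}

\begin{proof}
  Let $S$ be a simple right module, and let $X$ be its linear dual, with $(bx)(s) = x(sb)$. Then $\Hom_B(R,S)$ is the linear dual of $(R \otimes_B X)_{0,0}$. Hence $\dim \Hom_B(R,S) = \dim \Hom_B(R',S)$ for all simple $S$, and so $R$ and $R'$ have isomorphic largest semisimple quotients. Being projective covers of these quotients, they are isomorphic.

  If the equalities hold at $\pi=1$, then they hold in $\Z_{q,\pi}$ after multiplication by $1+\pi$. Thus $R \oplus \Pi R \cong R' \oplus \Pi R'$, and the Krull--Schmidt theorem matches the indecomposable summands of $R$ and $R'$ up to $\Pi$.
\end{proof}

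\section{Restriction in a tower of graded superalgebras} \label{sec:towers}

The definitions in this section are those of~\cite[\S4]{RS15b}.

\begin{defin}[Tower] \label{def:tower}
  A \emph{tower} is an associative $\Lambda$-graded superalgebra $A = \bigoplus_{\lambda \in \Lambda} A_\lambda$, whose multiplication is called \emph{external}, with the following properties.
  \begin{enumerate}
    \item[(TA1)] Each $A_\lambda$ is an $\F$-algebra under a second multiplication, and $A_0 = \F$.
    \item[(TA2)] The external products $A_\lambda \otimes A_\mu \to A_{\lambda+\mu}$ are homomorphisms of $\F$-algebras.
    \item[(TA3)] The restrictions of $A_{\lambda+\mu}$ to a left and to a right $(A_\lambda \otimes A_\mu)$-module are projective.
    \item[(TA4)] The pairing~\eqref{eq:pairing} below is perfect in each degree.
  \end{enumerate}
\end{defin}

Let $\kk = \Z_{q,\pi}$, unless some $A_\lambda$ has a simple module $V$ of type $\mathsf{Q}$, that is, with $V \cong \Pi V$. In that case let $\kk = \Z[\frac12,q,q^{-1}]$, with $\pi$ acting as $1$. Let $\cG(A)$ and $\cK(A)$ be the Grothendieck groups of $A\grm = \bigoplus_\lambda A_\lambda\grm$ and $A\grp = \bigoplus_\lambda A_\lambda\grp$, with scalars extended from $\Z_{q,\pi}$ to $\kk$. Here $\pi$ acts by $\Pi$, while $q$ acts by $\{1,0\}$ on $\cG(A)$ and by $\{-1,0\}$ on $\cK(A)$. The two groups are paired by
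\begin{equation} \label{eq:pairing}
  \langle [P], [M] \rangle = \grdim \HOM_{A_\lambda}(P,M) \in \kk, \qquad P \in A_\lambda\grp,\ M \in A_\lambda\grm,
\end{equation}
with distinct degrees orthogonal.

We write $\nabla$ for induction and $\Delta_{\lambda,\mu}$ for restriction along $A_\lambda \otimes A_\mu \to A_{\lambda+\mu}$, and put $\Delta = \bigoplus \Delta_{\lambda,\mu}$. By (TA3), these functors are exact and preserve projectives. Any term involving a degree outside $\Lambda$ is understood to be zero. Fix $(d,\epsilon) \in \Z \times \Z_2$, and set
\[
  c = q^d \pi^\epsilon, \qquad V\sh{k} = V\{dk,\epsilon k\}, \quad k \in \Z.
\]
For $M \in A_\mu\grm$ and $L \in A_\rho\grm$, define
\[
  Y_{\alpha,\beta}(M,L) = S_{23} \big( \Delta_{\mu-\alpha,\alpha} M \boxtimes \Delta_{\rho-\beta,\beta} L \big) \sh{\chi'(\alpha,\rho-\beta) + \chi''(\mu-\alpha,\beta)}.
\]
Here $S_{23}$ exchanges the two middle tensor factors of the algebra, so that $Y_{\alpha,\beta}(M,L)$ is a module over $(A_{\mu-\alpha} \otimes A_{\rho-\beta}) \otimes (A_\alpha \otimes A_\beta)$.

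\begin{defin}[Mackey condition]
  The tower satisfies the \emph{Mackey condition} if there are isomorphisms, natural in $M \in A_\mu\grm$ and $L \in A_\rho\grm$,
  \begin{equation} \label{eq:mackey}
    \Delta_{\mu+\rho-\nu,\nu} \nabla (M \boxtimes L) \cong \bigoplus_{\alpha+\beta=\nu} \Ind^{A_{\mu+\rho-\nu} \otimes A_\nu}_{(A_{\mu-\alpha} \otimes A_{\rho-\beta}) \otimes (A_\alpha \otimes A_\beta)} Y_{\alpha,\beta}(M,L).
  \end{equation}
\end{defin}

This is axiom S2 of~\cite[Def.~4.3]{RS15b}, evaluated on $M \boxtimes L$. A \emph{strong} tower is one that satisfies S2 and also the adjointness axiom S1, which we recall in Remark~\ref{rem:compare} but do not assume.

\begin{defin}[Dualizing and compatible towers]
  The tower is \emph{dualizing} if $\nabla$ and $\Delta$ make $(H^+,H^-) = (\cG(A),\cK(A))$ a pair as in Section~\ref{sec:double}, with~\eqref{eq:pairing} a $(c,0,\kappa)$-twisted pairing. It is \emph{compatible} if, moreover, this pair is compatible.
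\end{defin}

The twisting $(c,0,\kappa)$ is the one in force in~\cite[Th.~5.7]{RS15b}. As in that paper, regarding $\Delta$ as a coproduct presupposes that $\boxtimes$ identifies each Grothendieck group of $A_\alpha \otimes A_\beta$ with the tensor product over $\kk$ of those of $A_\alpha$ and $A_\beta$. This is automatic when $\F$ is algebraically closed (see~\cite[\S12.2]{Kle05}). For a dualizing tower, the second equation in~\eqref{eq:hopf-pairing} therefore says that
\begin{equation} \label{eq:duality}
  \grdim \HOM_{A_{\alpha+\beta}}(P, \nabla X) = c^{\kappa(\alpha,\beta)} \grdim \HOM_{A_\alpha \otimes A_\beta}(\Delta_{\alpha,\beta} P, X)
\end{equation}
in $\kk$, for all $P \in A_{\alpha+\beta}\grp$ and $X \in (A_\alpha \otimes A_\beta)\grm$.

\begin{prop} \label{prop:key}
  Let $P \in A_{\alpha+\beta}\grp$ and $B = A_\alpha \otimes A_\beta$. If~\eqref{eq:duality} holds in $\Z_{q,\pi}$ for all $X$, then
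  \[
    P^*|_B \cong (\Delta_{\alpha,\beta} P)^* \sh{\kappa(\alpha,\beta)}
  \]
  as right $B$-modules. If it holds at $\pi=1$, then the two sides are isomorphic up to parity.
\end{prop}

\begin{proof}
  Both sides are projective, by (TA3). By~\eqref{eq:dual}, tensoring them over $B$ with $X$ gives
  \[
    P^* \otimes_{A_{\alpha+\beta}} \nabla X \cong \HOM_{A_{\alpha+\beta}}(P,\nabla X)
    \quad \text{and} \quad
    \HOM_B(\Delta_{\alpha,\beta} P, X)\sh{\kappa(\alpha,\beta)},
  \]
  whose graded dimensions are the two sides of~\eqref{eq:duality}. Now apply Lemma~\ref{lem:count}.
\end{proof}

\section{Categorification of Fock space} \label{sec:cat}

For a compatible tower, let $\fh(A)$ be the twisted Heisenberg double of $(\cG(A),\cK(A))$. Let $\cG_\pj(A) \subseteq \cG(A)$ be the span of the classes of projective modules, and let $\fh_\pj(A) \subseteq \fh(A)$ be the subalgebra generated by $\cG_\pj(A)$ and $\cK(A)$. The Fock space of $\fh_\pj(A)$ is $\cG_\pj(A)$.

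For $M \in A_\mu\grm$ and $P \in A_\nu\grp$, define exact endofunctors of $A\grm$ by
\[
  \Ind_M(L) = \nabla(M \boxtimes L), \qquad \Res_P(L) = \HOM_{A_\nu}(P, \Delta_{\rho-\nu,\nu} L), \qquad L \in A_\rho\grm.
\]
For $Q \in (A_\alpha \otimes A_\beta)\grp$, define
\[
  \Res^\dagger_Q(M \boxtimes L) = \HOM_{A_\alpha \otimes A_\beta} \big( Q, Y_{\alpha,\beta}(M,L) \big) \sh{\kappa(\alpha,\beta)}.
\]
We extend these definitions additively in $M$, $P$ and $Q$. They agree with those of~\cite[\S5]{RS15b}.

\begin{theo} \label{theo:main}
  Let $A$ be a dualizing tower satisfying the Mackey condition. For all $M,N \in A\grm$ and $P,Q \in A\grp$, there are isomorphisms of functors
  \begin{gather}
    \Ind_M \circ \Ind_N \cong \Ind_{\nabla(M \boxtimes N)}, \label{eq:ind} \\
    \Res_P \circ \Res_Q \cong \Res_{\nabla(P \boxtimes Q)}, \label{eq:res} \\
    \Res_P \circ \Ind_M \cong \nabla \Res^\dagger_{\Delta(P)}(M \boxtimes -). \label{eq:cross}
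  \end{gather}
  When $\kk = \Z[\frac12,q,q^{-1}]$, the isomorphism~\eqref{eq:cross} holds up to parity in general, and exactly for every $P$ that satisfies~\eqref{eq:duality} in $\Z_{q,\pi}$. If $A$ is compatible, these isomorphisms categorify the lowest weight Fock space representations of $\fh(A)$ and $\fh_\pj(A)$.
\end{theo}

\begin{proof}
  Write $M * N = \nabla(M \boxtimes N)$. Then $M * (N * L) \cong (M * N) * L$ naturally, since both are induced from $M \boxtimes N \boxtimes L$. This is~\eqref{eq:ind}. The tensor-hom adjunction gives
  \begin{equation} \label{eq:adj}
    \HOM(X * P, L) \cong \HOM(X, \Res_P L),
  \end{equation}
  so the two sides of~\eqref{eq:res} are right adjoint to the isomorphic functors $(- * P) * Q$ and $- * (P * Q)$. This proves~\eqref{eq:res}.

  For~\eqref{eq:cross}, let $P \in A_\nu\grp$, $M \in A_\mu\grm$ and $L \in A_\rho\grm$. In the summand indexed by $(\alpha,\beta)$ below, put $B = A_\alpha \otimes A_\beta$ and $Y = Y_{\alpha,\beta}(M,L)$. Then
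  \begin{align*}
    \Res_P \Ind_M (L)
    &\cong P^* \otimes_{A_\nu} \Delta_{\mu+\rho-\nu,\nu} \nabla(M \boxtimes L) && \text{by~\eqref{eq:dual}} \\
    &\cong \textstyle \bigoplus_{\alpha+\beta=\nu} \nabla \big( P^*|_B \otimes_B Y \big) && \text{by~\eqref{eq:mackey} and~\eqref{eq:assoc}} \\
    &\cong \textstyle \bigoplus_{\alpha+\beta=\nu} \nabla \big( (\Delta_{\alpha,\beta} P)^*\sh{\kappa(\alpha,\beta)} \otimes_B Y \big) && \text{by Proposition~\ref{prop:key}} \\
    &\cong \nabla \Res^\dagger_{\Delta(P)}(M \boxtimes L) && \text{by~\eqref{eq:dual}.}
  \end{align*}
  Every step is natural in $L$, since the isomorphisms of Proposition~\ref{prop:key} depend only on $P$, $\alpha$ and $\beta$. If~\eqref{eq:duality} is known only at $\pi=1$, the third step holds up to parity, because $R \mapsto \nabla(R \otimes_B Y)$ is additive and commutes with $\Pi$.

  It remains to pass to $\cG(A)$. By definition $\Ind_M$ induces $\pL{[M]}$, and~\eqref{eq:adj} with $X$ projective shows that $\Res_P$ induces $\pR{[P]}^*$. So \eqref{eq:ind} and~\eqref{eq:res} lift~\eqref{eq:rel-easy}. The class of $\nabla \Res^\dagger_Q(M \boxtimes L)$ is $\kk$-linear in $[Q]$. For $Q = Q_1 \boxtimes Q_2$ it equals $c^k [\Res_{Q_1} M][\Res_{Q_2} L]$, where $k$ is the exponent in~\eqref{eq:rel-cross}. So~\eqref{eq:cross} lifts~\eqref{eq:rel-cross}; a parity shift can occur only when $\pi=1$ in $\kk$, and is then invisible. Finally, $\Ind_P$ preserves projectives. So does $\Res_P$, by (TA3) and~\eqref{eq:dual}, since $P^* \otimes_{A_\nu} (C \otimes A_\nu)$ is a free $C$-module for any $\F$-algebra $C$. Hence, for $M$ and $N$ projective, the isomorphisms restrict to $A\grp$, which gives the statement for $\fh_\pj(A)$.
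\end{proof}

\begin{rem} \label{rem:compare}
  When $\kk = \Z_{q,\pi}$, Theorem~\ref{theo:main} is~\cite[Th.~5.7]{RS15b} with the axiom S1 deleted. That axiom asks that $(d\kappa,\epsilon\kappa)$ be the coboundary of a function $(\delta,\sigma) \colon \Lambda \to \Z \times \Z_2$, and that $\nabla$ have the left adjoint $\Psi^{\otimes 2} \Delta_{\alpha,\beta} \Psi^{-1} \sh{-\kappa(\alpha,\beta)}$, where $\Psi$ twists $A_\lambda$-modules by an automorphism $\psi_\lambda$.

  For either choice of $\kk$, the proof in~\cite{RS15b} uses S1 together with an isomorphism $\Psi^{\otimes 2} \Delta \Psi^{-1}(P) \cong \Delta(P)$. These two statements immediately give~\eqref{eq:duality} in $\Z_{q,\pi}$. Thus Theorem~\ref{theo:main} yields an exact isomorphism~\eqref{eq:cross} whenever that proof applies. In~\cite[Prop.~4.5]{RS15b} the second statement is deduced from an equality of classes, a step that is not valid when $\pi=1$.
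\end{rem}

\section{Towers of nilCoxeter and wreath product algebras} \label{sec:examples}

The three isomorphisms of Theorem~\ref{theo:main} were derived from \eqref{eq:mackey} and~\eqref{eq:duality} alone. For the two families considered in~\cite{RS15b}, the Mackey condition is established in \cite[Props.~7.3 and~8.3]{RS15b}. We check that~\eqref{eq:duality} holds in $\Z_{q,\pi}$, without using trace maps or Nakayama automorphisms. In particular, \eqref{eq:cross} is exact for both families.

\begin{eg}[NilCoxeter algebras]
  Let $A_n$ be the nilCoxeter graded superalgebra with generators in degree $(d,\epsilon)$, as in~\cite[Def.~8.1]{RS15b}. Every projective $A_{m+n}$-module is a sum of shifts of $P = A_{m+n}$. This algebra is free over $A_m \otimes A_n$ on either side, with a basis indexed by minimal coset representatives. Their length generating function is the Gaussian binomial coefficient $g(t) = \genfrac{[}{]}{0pt}{}{m+n}{m}_t$. Hence
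  \[
    \grdim \HOM(P,\nabla X) = g(c) \grdim X, \qquad \grdim \HOM(\Delta_{m,n} P, X) = g(c^{-1}) \grdim X.
  \]
  Since $g(t) = t^{mn} g(t^{-1})$, we obtain~\eqref{eq:duality} with $\kappa(m,n) = mn$.
\end{eg}

\begin{eg}[Wreath product algebras] \label{eg:wreath}
  Let $A_n = B^{\otimes n} \rtimes S_n$ for an $\F$-algebra $B$. Then $\nabla X = \bigoplus_w w \otimes X$, where $w$ runs over representatives of $S_{m+n}/(S_m \times S_n)$. As for finite groups, projection onto the identity coset gives a bijection $\Hom(N,\nabla X) \to \Hom(\Delta_{m,n} N, X)$, whose inverse sends $f$ to $v \mapsto \sum_w w \otimes f(w^{-1}v)$. So $\nabla$ is right adjoint to $\Delta$, and~\eqref{eq:duality} holds with $\kappa = 0$.
\end{eg}

We end by showing that the words ``up to parity'' cannot be removed from Theorem~\ref{theo:main}, even for strong compatible towers.

\begin{eg} \label{eg:parity}
  Let $\F$ be algebraically closed and $V = \F^{1|1}$. In Example~\ref{eg:wreath}, let $B$ be the product of the matrix superalgebra $\End_\F V$ and the rank one Clifford superalgebra, both in $\Z$-degree zero. This is a Frobenius superalgebra, so the tower satisfies S2 and is compatible, with trivial twistings~\cite[Prop.~7.3, Cor.~7.6]{RS15b}. The Clifford factor has a simple module of type $\mathsf{Q}$, so $\pi=1$ in $\kk$.

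  Each $A_n$, $n \ge 1$, contains an odd unit $u$. Multiplication by $u$ shows that twisting by the automorphism $a \mapsto (-1)^{\bar a} u^{-1} a u$ is isomorphic to $\Pi$, and the same holds for twisting one factor of $A_m \otimes A_n$. Let $\psi_n$ be this automorphism if $\binom{n}{2}$ is odd, and the identity otherwise. Then $\Psi^{\otimes 2} \Delta_{m,n} \Psi^{-1} \cong \Pi^{mn} \Delta_{m,n}$. By Example~\ref{eg:wreath}, S1 holds with
  \[
    (\delta_n,\sigma_n) = \big( 0, \tbinom{n}{2} \big), \qquad (d,\epsilon) = (0,1), \qquad \kappa(m,n) = mn.
  \]
  Since $c=1$ in $\kk$, the tower is strong and compatible for these data, with $\chi'=\chi''=0$.

  Let $P$ be $V \boxtimes V$, with $S_2$ acting by the signed flip. It is projective over $B \otimes B$, hence over $A_2$, as $2$ is invertible in $\F$. Take $M = V$ and evaluate~\eqref{eq:cross} on $V$. The left side is
  \[
    \HOM_{A_2}(P, \nabla(V \boxtimes V)) \cong \HOM_{B \otimes B}(V \boxtimes V, V \boxtimes V) = \F,
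  \]
  while the right side is $\F\sh{\kappa(1,1)} = \Pi\F$. These are not isomorphic in $A_0\grm$.
\end{eg}

\end{document}
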